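\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Exact Topological Transitions of Superradiant Peierls Insulators inside an Optical Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spinless fermions confined to tubes along the axis of a transversely pumped optical resonator, with any integer number $n$ of atoms per wavelength. The known trivial and topological self-ordered states at $n=1$ are translated copies of one insulator. We prove that the same atom-light coupling produces distinct bulk phases, and we locate the transitions between them exactly. When all tubes have the same filling, the ground state never reaches such a transition, for either sign of the atomic detuning. For red detuning, one tube with $n=1$ removes this obstruction: every tube of filling $n$ then undergoes $\lfloor n/2\rfloor$ topological transitions inside the superradiant phase. They occur when the pump light shift equals $m^2/4$ recoil energies, with $m=n-1,n-3,\ldots>0$, independently of the cavity detuning, the coupling strength and the photon number. For even $n$ they bound a phase in which both symmetry-broken ground states have Zak phase $\pi$ and edge states. The transitions are generically continuous and give a logarithmic singularity in the phase of the cavity output. The derivations are analytic and keep all Bloch bands.
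\end{abstract}

\maketitle

\emph{Introduction.}---A laser-driven quantum gas in an optical cavity can build its own lattice by scattering light collectively into the resonator~\cite{baumann,review}. For fermions this superradiant self-ordering is enhanced by Fermi-surface nesting~\cite{fermi2014}, and it has now been observed in degenerate Fermi gases~\cite{experiments}. Mivehvar, Ritsch, and Piazza showed that the emergent lattice can be topological~\cite{mrp}. Solving the mean-field equations numerically for a blue-detuned pump, they found a Peierls insulator whose lowest band has a Zak phase equal to the spontaneously chosen phase, $0$ or $\pi$, of the cavity field.

These two states differ by a translation through half a wavelength, so the choice of unit cell or boundary decides which one is called topological. Likewise, in the extensions to interacting bosons in one and two dimensions~\cite{chanda,fraxanet}, the topological state is one of several symmetry-related patterns. Transitions between distinct superradiant insulators have been located numerically for spinful atoms with cavity-assisted spin-orbit coupling and a Zeeman field~\cite{pan,yu}. Related numerical results exist for bosons on dynamical lattices~\cite{gonzalez} and for cluster spin chains in a cavity~\cite{liu}.

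In this Letter, we obtain such transitions exactly, using only the coupling of Ref.~\cite{mrp}, without spin or a static lattice. Our tool is the Whittaker-Hill equation, whose band touchings and weak-lattice gaps are known~\cite{mw,dm,hv}. Mirahmadi \emph{et al.} applied it to static superlattices and noted that the band edges exchange parity at each touching~\cite{mirahmadi}. We observe that in a cavity the unknown field amplitude cancels from the touching condition, which gives the Zak phase at every filling without solving for that amplitude. Our main results concern the self-consistent problem. We prove that equally filled tubes cannot reach the additional phases in their ground state, that a Peierls-unstable tube makes all of them accessible, and that the resulting transitions are generically continuous.

\emph{Model and approach.}---We take a fixed number of parallel tubes that exchange no atoms and see the same pump and cavity fields. Tube $t$ is a ring of $L$ wavelengths holding $n_tL$ spinless fermions, with $n_t$ a positive integer. Its Fermi momentum is $n_tk_c/2$, so $n_t=1$ is the half filling of Ref.~\cite{mrp}. Setting $\hbar$, the cavity wavenumber $k_c$ and the recoil energy $E_R$ to one, the Hamiltonian of all $N$ atoms is
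\begin{align}
\hat H=\sum_{i=1}^N\Big[&\hat p_i^2+U_0\hat a^\dagger\hat a\cos^2x_i\nonumber\\
&+\eta(\hat a+\hat a^\dagger)\cos x_i\Big]-\Delta_c\hat a^\dagger\hat a .
\label{eq:H}
\end{align}
Here $U_0=g_0^2/\Delta_a$ and $\eta=g_0|\Omega|/\Delta_a$, where $g_0$ is the atom-cavity coupling, $\Omega$ the pump Rabi frequency, and $\Delta_a$ and $\Delta_c$ the pump detunings from atom and cavity. We measure the pump intensity by its light shift,
\begin{align}
V_p=\eta^2/|U_0|=|\Omega|^2/|\Delta_a| .
\end{align}

A coherent field $\alpha=|\alpha|e^{i\Delta\varphi}$, with phase $\Delta\varphi$ relative to the pump, creates the potential
\begin{align}
V_{\rm sl}(x)=U_0|\alpha|^2\cos^2x+2\eta|\alpha|\cos\Delta\varphi\,\cos x .
\label{eq:V}
\end{align}
For a field decay rate $\kappa$, a stationary field obeys
\begin{align}
\alpha=\frac{\eta\sum_i\langle\cos x_i\rangle}{i\kappa-\omega},\quad
\omega=U_0\sum_i\langle\cos^2x_i\rangle-\Delta_c .
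\label{eq:mf}
\end{align}
For ground states we set $\kappa=0$ and assume
\begin{align}
\Delta_c<\min(0,NU_0),
\label{eq:stable}
\end{align}
so that $\hat H$ is bounded below. A ground state then means a global minimum of the mean-field energy per wavelength for $L\to\infty$, at fixed $LU_0$, $V_p$ and $\Delta_c$. Mean-field theory is exact in this limit~\cite{psz}, and Eq.~\eqref{eq:quantum} below controls the corrections. All derivations are given after the references.

\emph{Topology of the superradiant lattice.}---Let $\varphi_{\rm Zak}$ be the total Zak phase~\cite{zak89} of the lowest $n$ bands, with the origin at the center of the cell $0\le x<2\pi$. Inversion symmetry restricts it to $0$ or $\pi$. Let $S_n$ be the set of positive integers among $n-1,n-3,\ldots$, and define
\begin{align}
P_n=(\eta\cos\Delta\varphi)^{n\bmod2}\!\prod_{m\in S_n}\!\left(4\eta^2\cos^2\!\Delta\varphi+m^2U_0\right).
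\label{eq:P}
\end{align}

(I) \emph{For any field with $\eta\,\mathrm{Re}\,\alpha\neq0$, the gap $\Delta_n$ above band $n$ is open if and only if $P_n\ne0$, and then}
\begin{align}
e^{i\varphi_{\rm Zak}}=\sgn P_n .
\label{eq:zak}
\end{align}

The amplitude $|\alpha|$ is absent from $P_n$. The reason is that band touchings are fixed by the ratio of the squared $\cos x$ coefficient in Eq.~\eqref{eq:V} to the $\cos^2x$ coefficient, and both scale as $|\alpha|^2$. Equation~\eqref{eq:zak} therefore applies to the bands of all such solutions of Eq.~\eqref{eq:mf}, at any temperature and loss rate, whether or not Eq.~\eqref{eq:stable} holds.

For blue detuning ($U_0,\eta>0$) all gaps are open, and $\varphi_{\rm Zak}=n\Delta\varphi$ when $\Delta\varphi\in\{0,\pi\}$. The case $n=1$ proves the relation of Ref.~\cite{mrp} at every lattice depth. For red detuning ($U_0,\eta<0$) the gap closes whenever
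\begin{align}
s\equiv2\sqrt{V_p}\,|\cos\Delta\varphi|
\label{eq:s}
\end{align}
belongs to $S_n$. We write the sign of the product over $S_n$ in Eq.~\eqref{eq:P} as $(-1)^\nu$. Thus $\nu=0$ for blue detuning, while for red detuning
\begin{align}
\nu=\#\{m\in S_n:m>s\}\bmod2 .
\label{eq:nu}
\end{align}
The index $\nu$ is the same for the two symmetry-broken fields $\pm\alpha$. For odd $n$ it decides which of them has $\varphi_{\rm Zak}=\pi$. For even $n$ both have $\varphi_{\rm Zak}=\pi\nu$, whichever inversion center is the origin. In that case no gapped deformation of the bands preserving inversion and the lattice period connects $\nu=1$ to $\nu=0$, even after a half-wavelength translation.

\emph{Topological insulators and transitions.}---Statement (I) leaves open whether the atoms self-order at the pump strengths where $\nu=1$. To decide this for red detuning, set $b=\sqrt{|U_0|}\,|\alpha|$. The energy per wavelength becomes
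\begin{align}
f(b,s)=\lambda b^2+\sum_te_{n_t}(b,s),\quad\lambda=\frac{NU_0-\Delta_c}{L|U_0|}>0,
\label{eq:f}
\end{align}
where $e_n$ is the energy per wavelength of $n$ filled bands of
\begin{align}
h=-\partial_x^2+b^2\sin^2x-sb\cos x .
\label{eq:h}
\end{align}
We prove that, at every lattice depth,
\begin{align}
e_n(b,s)\ge e_n(0,0)\quad\text{for}\quad0\le s\le n-1 .
\label{eq:ineq}
\end{align}
A tube thus gains no energy from self-ordering until the pump has passed its last band touching.

(II) \emph{If all tubes have the same filling $n$, every superradiant ground state is an insulator with $\Delta\varphi\in\{0,\pi\}$ and $\nu=0$, for either detuning. For red detuning, superradiance requires $V_p>(n-1)^2/4$.}

The bound is nearly sharp, since any $V_p>n^2/4$ gives superradiance for small enough $\lambda$. In particular, changing the filling or the detuning of a single tube never yields a ground state with $\nu=1$.

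The obstruction disappears when another tube supplies the field. At $n=1$ the cavity wavenumber connects the two Fermi points. The resulting Peierls gain~\cite{peierls,fermi2014}, of order $s^2b^2\ln(1/b)$, exceeds the $O(b^2)$ cost of the photons and of the other tubes. This leads to our central result.

(III) \emph{Let the detuning be red and let at least one tube have $n_t=1$. For every $V_p>0$, all ground states are superradiant with $\Delta\varphi\in\{0,\pi\}$. A tube of filling $n$ is an insulator except at the $\lfloor n/2\rfloor$ pump strengths}
\begin{align}
V_p=\frac{m^2}{4}E_R,\qquad m\in S_n,
\label{eq:crit}
\end{align}
\emph{where its gap closes and $\nu$ changes. For all but countably many $\Delta_c$ these transitions are continuous. As $\delta=s-m\to0$, the gap vanishes linearly in $|\delta|$, and $b=b_c+O(\delta)$ with $b_c>0$.}

The critical values, listed in Table~\ref{tab}, do not depend on $\Delta_c$, $g_0$, or the number and fillings of the other tubes. The smallest example has two tubes, with fillings $1$ and $2$. The denser one has $\varphi_{\rm Zak}=\pi$ in both ground states below $V_p=E_R/4$, and $\varphi_{\rm Zak}=0$ in both above it.

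The topological gap can also be large. Take one tube with $n=4$ and $M\ge7$ tubes with $n=1$, at $V_p=E_R$. The dense tube has $\nu=1$, and its gap grows as $\Delta_4\simeq(M-6)E_R/\lambda$ for $\lambda\to0$.

\begin{table}[t]
\caption{Exact ground-state phases of a tube of filling $n$ under the conditions of statement (III).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
$n$ & critical $V_p/E_R$ & $V_p/E_R$ with $\nu=1$\\
\hline
1 & none & none\\
2 & $1/4$ & $(0,1/4)$\\
3 & $1$ & $(0,1)$\\
4 & $1/4,\ 9/4$ & $(1/4,9/4)$\\
5 & $1,\ 4$ & $(1,4)$\\
6 & $1/4,\ 9/4,\ 25/4$ & $(0,1/4)\cup(9/4,25/4)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The continuity in (III) is unusual. In one dimension a Dirac mass $\propto\delta$ lowers the energy by $\delta^2\ln(1/|\delta|)$, so a self-consistent field that can change the mass avoids the gapless point. Interactions are known to turn topological transitions first order by generating such a mass~\cite{roy}. Here the field amplitude cannot change $\delta$. If we add a static lattice $V_0\cos^2x$, however weak, $s$ depends on $|\alpha|$ and the touching points $s=m$ are no longer even local minima of the energy.

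These phases survive quantum fluctuations of the field. In the exact ground state of Eq.~\eqref{eq:H} at finite $L$, let $Q(\alpha)$ be the probability density for a heterodyne measurement to give $\alpha$. Given that outcome, let $N_t^{\rm ex}(\alpha)$ be the mean number of atoms in tube $t$ outside the lowest $n_t$ bands of $V_{\rm sl}$. With $E_L(\alpha)$ the mean-field energy, we find
\begin{align}
\int\! d^2\alpha\,Q\Big[E_L-\min E_L+\sum_t\Delta_{n_t}N_t^{\rm ex}\Big]\le\omega_{\max},
\label{eq:quantum}
\end{align}
where $\omega_{\max}=\max(0,NU_0)-\Delta_c$ is independent of $L$. Hence $\alpha/\sqrt L$ lies in any fixed neighborhood of the mean-field minima with probability $1-O(1/L)$. Away from the points \eqref{eq:crit}, outcomes close to the minima leave on average only $O(1)$ atoms outside the bands classified by Eq.~\eqref{eq:zak}.

\emph{Edge states and detection.}---Terminate a tube at a cell boundary by a wall of any shape that stays above the top of gap $n$. By Zak's symmetry criterion~\cite{zak85}, this end binds exactly one state in the gap if $P_n<0$ and none if $P_n>0$. At $n=1$, as in Ref.~\cite{mrp}, edge states therefore appear for one of the two outcomes of the symmetry breaking. For even $n$ and $\nu=1$ they appear for both.

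The invariant itself follows from the pump intensity and the measured phase $\Delta\varphi$ through Eq.~\eqref{eq:zak}. The transition also leaves a signature of its own. Take a ground state with parameters $s$ and $\omega$. By Eq.~\eqref{eq:mf}, the same atomic state and the same $|\alpha|$ are stationary at any $\kappa>0$, with
\begin{align}
\tan\Delta\varphi=\frac{\kappa}{\omega},\qquad V_p=\frac{s^2}{4}\Big(1+\frac{\kappa^2}{\omega^2}\Big).
\label{eq:loss}
\end{align}
Every phase in Table~\ref{tab} thus has a lossy counterpart, and the gaps close exactly at $V_p\cos^2\Delta\varphi=m^2E_R/4$. Along this family, at a continuous transition,
\begin{align}
\kappa\cot\Delta\varphi=\omega|_{s=m}+C\,\delta\ln\frac1{|\delta|}+O(\delta),
\label{eq:signal}
\end{align}
with $C>0$. Plotted against the measured quantity $s$, the output phase has an infinite slope, although the amplitude changes only by $O(\delta)$. Equations~\eqref{eq:loss} and \eqref{eq:signal} also show that $V_p(s)$ bends backwards very close to $s=m$, so a lossy sweep may be hysteretic there. For $\kappa>0$ we establish stationarity only, and do not address dynamical stability or heating.

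\emph{Conclusions.}---We determined the Zak phase of the superradiant lattice at every integer filling and for both signs of the detuning. In the ground state of equally filled tubes, it is always fixed by the filling and the broken symmetry. For red detuning, sharing the cavity with a Peierls-unstable tube produces distinct bulk phases, including insulators that are topological in both symmetry-broken states. The transitions between them lie at pump light shifts set by the recoil energy alone, and they are imprinted on the phase of the light leaving the cavity.

\newpage
\widetext

\section{Derivation of the gap closings and the Zak phase}

For red detuning define $s>0$ by Eq.~\eqref{eq:s}. For blue detuning take $i$ times that value. In both cases put $b=-2\eta\,\mathrm{Re}\,\alpha/s$. Then $b^2=-U_0|\alpha|^2$ and $-\partial_x^2+V_{\rm sl}=h-b^2$, with $h$ given by Eq.~\eqref{eq:h}. The shift $x\to x+\pi$ reverses the sign of $b$, so $b>0$ suffices when we compute energies for red detuning. We denote the ordered Bloch levels of $h$ by $\epsilon_j(q)$, with $q$ defined modulo $1$.

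We use the following standard facts about even periodic potentials~\cite{mw,eastham}. Bands $n$ and $n+1$ can touch only at $q=n/2$. The two levels there, which are the edges of gap $n$, belong to one even and one odd function of $x$, each with exactly $n$ zeros per period. Their energies $\epsilon_{\rm e}$ and $\epsilon_{\rm o}$ are simple eigenvalues of Sturm-Liouville problems on $[0,\pi]$, and so are analytic in the parameters. The bottom of the spectrum is even and has no zeros. We write $\gamma=\epsilon_{\rm e}-\epsilon_{\rm o}$, so that $\Delta_n=|\gamma|$.

For an isolated group of bands, $e^{i\varphi_{\rm Zak}}$ is the product of their parities at $q=0$ and $q=1/2$, taken about the chosen origin $x=\pi$~\cite{zak89,hpb}. The bottom of the spectrum contributes $+1$, and each of the $n-1$ lower gaps contributes $-1$. The lower edge of gap $n$ has parity $-\sgn\gamma$ about $x=0$, hence $(-1)^{n+1}\sgn\gamma$ about $x=\pi$. Therefore
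\[
e^{i\varphi_{\rm Zak}}=\sgn\gamma .
\]
The next two steps recover the zeros of $\gamma$ and its weak-lattice form from Refs.~\cite{mw,dm,hv}. We include them because we need the sign and several intermediate formulas.

\emph{Zeros of $\gamma$.}---We have
\[
K=e^{-b\cos x}he^{b\cos x}=-\partial_x^2+2b\sin x\,\partial_x+(1-s)b\cos x .
\]
Writing an eigenfunction as $e^{b\cos x}\sum_{k\in q+\mathbb Z}c_ke^{ikx}$ gives
\begin{align}
(k^2-\epsilon)c_k+u_{k-1/2}c_{k-1}+d_{k+1/2}c_{k+1}=0,\qquad u_l=b\Big(l-\frac s2\Big),\quad d_l=-b\Big(l+\frac s2\Big).
\label{eq:rec}
\end{align}
The $c_k$ decay faster than any power, and $d_l\ne0$ for $l\ge0$. Let $c$ and $c'$ describe the even and odd edges of gap $n$, and set $W_{k+1/2}=c_kc'_{k+1}-c_{k+1}c'_k$. Cross-multiplying the two recurrences yields
\begin{align}
u_lW_l-d_{l+1}W_{l+1}=\gamma\,c_{l+1/2}\,c'_{l+1/2}.
\label{eq:W}
\end{align}
The central value is $W_{1/2}=c_0c'_1$ for even $n$ and $W_0=2c_{1/2}c'_{1/2}$ for odd $n$. It is nonzero: if one of these factors vanished, parity and Eq.~\eqref{eq:rec} would make the whole sequence vanish.

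Suppose $\gamma=0$ and no $u_l$ with $l\ge0$ vanishes. Then $|W_{l+1}/W_l|=|u_l/d_{l+1}|=1+O(1/l)$, so $W_l$ decays at most as a power. This is a contradiction. Thus $\gamma=0$ requires $s=m$, a positive integer with $m\equiv n-1\pmod 2$.

For $s=m$ we have $u_{m/2}=d_{-m/2}=0$, so $K$ preserves the space
\[
T_m=\mathrm{span}\{e^{ikx}:k=-(m-1)/2,\ldots,(m-1)/2\}.
\]
On $T_m$ it is tridiagonal with $u_ld_l=b^2(m^2/4-l^2)>0$, and hence has $m$ distinct real eigenvalues. A nonzero function in $T_m$ has at most $m-1$ zeros per period. By the count of zeros above, these eigenvalues are the lowest $m$ levels at $q=(m-1)/2$. Taking the trace gives
\begin{align}
\sum_{j=1}^m\epsilon_j\Big(\frac{m-1}2\Big)=\sum_{k=-(m-1)/2}^{(m-1)/2}k^2\qquad(s=m,\ \text{any }b).
\label{eq:trace}
\end{align}
If $m\ge n+1$, both edges of gap $n$ are among these distinct levels. Hence $\gamma=0$ is possible only for $s\in S_n$.

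\emph{Sign of $\gamma$.}---Fix $s\notin S_n$. Since $\gamma$ never vanishes for $|\alpha|>0$, its sign can be found at small $|\alpha|$. Eliminate all components except $k=\pm n/2$ from Eq.~\eqref{eq:rec}. By reflection symmetry the resulting $2\times2$ matrix has equal diagonal entries $A(\epsilon)=n^2/4+O(b^2)$ and equal off-diagonal entries $\tau(\epsilon)$. The edges solve $\epsilon=A(\epsilon)\pm\tau(\epsilon)$, with the upper sign for the even one, and $\partial_\epsilon A=O(b^2)$. The leading term of $\tau$ comes from the unique $n$-step path from $-n/2$ to $n/2$. Its energy denominators multiply to $\prod_{|k|<n/2}(n^2/4-k^2)=[(n-1)!]^2$, so
\[
\gamma=\frac{2}{[(n-1)!]^2}\prod_{l=-(n-1)/2}^{(n-1)/2}u_l+O(|\alpha|^{n+1}).
\]
Now $u_0=\eta|\alpha|\cos\Delta\varphi$ and $4u_{m/2}u_{-m/2}=|\alpha|^2(4\eta^2\cos^2\Delta\varphi+m^2U_0)$. Therefore $\sgn\gamma=\sgn P_n$ at every $|\alpha|>0$. This sign changes across each $s\in S_n$, so $\gamma$ vanishes there by continuity. This proves (I).

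\emph{The zeros are simple.}---At $s=m\in S_n$, Eq.~\eqref{eq:W} and the nonzero central value give $W_{m/2}\ne0$ and $W_l=0$ for $l>m/2$. Suppose that $\partial_s\gamma=0$ at some fixed $b\ne0$. Differentiating Eq.~\eqref{eq:W} gives
\[
d_{m/2+1}\,\partial_sW_{m/2+1}=-\frac b2W_{m/2}\neq0,\qquad d_{l+1}\,\partial_sW_{l+1}=u_l\,\partial_sW_l\quad(l>m/2).
\]
Then $\partial_sW_l$ decays at most as a power. This is impossible, because the eigenfunctions and their $s$ derivatives are smooth in $x$. Thus
\begin{align}
\gamma(b,m)=0,\qquad\partial_s\gamma(b,m)\ne0\qquad\text{for all real }b\neq0 .
\label{eq:simple}
\end{align}

\section{Derivation of the ground-state phases}

Let $\mathcal E_n(q)=\sum_{j\le n}\epsilon_j(q)$, so that $e_n=\int_{-1/2}^{1/2}\mathcal E_n(q)\,dq$. This sum is the ground-state energy of $n$ fermions on a ring of length $2\pi$ with boundary phase $e^{2\pi iq}$.

\emph{Phase of the field.}---Fix $|\alpha|>0$ and let $B$ be the coefficient of $\cos x$ in $V_{\rm sl}$. As a minimum of functions affine in $B$, $\mathcal E_n$ is concave in $B$. It is even in $B$ by the shift $x\to x+\pi$. If it were affine on an interval, a ground state at the midpoint would also be a ground state at both endpoints. It would then be an eigenvector of $\sum_i\cos x_i$, which has none. So $\mathcal E_n$ is strictly concave and decreases strictly with $|B|$. Every superradiant ground state therefore has $\cos\Delta\varphi=\pm1$, for either detuning. Together with (I), this proves (II) for blue detuning. From here on the detuning is red unless stated otherwise.

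\emph{Proof of Eq.~\eqref{eq:ineq}.}---For $n=1$ we have $s=0$, and the claim follows from $b^2\sin^2x\ge0$. For $n\ge2$ write $q=(n-1)/2+\theta$ with $|\theta|\le1/2$. The function $G(\theta,s)=\mathcal E_n(q)-n\theta^2$ is the lowest eigenvalue of
\[
\sum_{i=1}^n\left[\hat p_i^2+2\theta\hat p_i+b^2\sin^2x_i-sb\cos x_i\right]
\]
on antisymmetric functions with the fixed boundary phase $(-1)^{n-1}$. This operator is affine in $\theta$ and in $s$, so $G$ is concave in each. It is even in $\theta$ by complex conjugation, and even in $s$ by translation. Consequently
\begin{align}
G(\theta,s)\ge G(1/2,n-1)\qquad\text{for }|\theta|\le1/2,\quad0\le s\le n-1 .
\label{eq:corner}
\end{align}
At $b=0$, $G$ equals the constant $G_0=\sum_{k=-(n-1)/2}^{(n-1)/2}k^2$ on this whole range. It therefore suffices to show that $\mathcal E_n$ is at least its free value at the single point $q=n/2$, $s=n-1$.

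At that point the sum of the lowest $n-1$ levels equals its free value, by Eq.~\eqref{eq:trace} with $m=n-1$. For level $n$, choose an eigenfunction of definite parity with real $c_k$. It has $n$ zeros, so it does not come from $T_{n-1}$, and the $c_k$ with $k\ge n/2$ are not all zero. They obey a closed recurrence, because $u_{(n-1)/2}=0$. Define positive, polynomially growing weights by
\[
w_{n/2}=1,\qquad\frac{w_{k+1}}{w_k}=-\frac{d_{k+1/2}}{u_{k+1/2}}=\frac{2k+n}{2k+2-n}.
\]
Multiply Eq.~\eqref{eq:rec} by $w_kc_k$ and sum over $k\ge n/2$. The terms $c_kc_{k+1}$ cancel in pairs, leaving
\[
\sum_{k\ge n/2}w_k(k^2-\epsilon_n)c_k^2=0 .
\]
Hence $\epsilon_n\ge n^2/4$, which is its free value. Thus $G(1/2,n-1)\ge G_0$, and integrating Eq.~\eqref{eq:corner} over $\theta$ proves Eq.~\eqref{eq:ineq}.

If all fillings equal $n$ and $s\le n-1$, it follows that $f(b,s)\ge f(0,0)+\lambda b^2$. A superradiant ground state must therefore have $s=2\sqrt{V_p}>n-1$. By (I) it is gapped with $\nu=0$, which completes the proof of (II).

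Conversely, for $s>n$ and $b>0$, monotonicity and Eq.~\eqref{eq:trace} with $m=n$ give $G(\theta,s)<G(0,n)=G_0$. The ground state is then superradiant for small enough $\lambda$.

\emph{Superradiance in (III).}---Since $h\ge-sb$, we have $f\ge\lambda b^2-sbN/L$, so a minimum exists. The free Fermi sea as a trial state gives $e_n(b,s)\le e_n(0,0)+nb^2/2$. For $n=1$ and $0\le q\le1/2$ we use instead the trial space spanned by $e^{iqx}$ and $e^{i(q-1)x}$. With $y=1/2-q$, its lower eigenvalue is $q^2+b^2/2+y-\sqrt{y^2+s^2b^2/4}$. Hence
\[
f(b,s)-f(0,0)\le\Big(\lambda+\frac N{2L}\Big)b^2-2\int_0^{1/2}\!dy\,\Big(\sqrt{y^2+s^2b^2/4}-y\Big)=-\frac{s^2b^2}{4}\ln\frac1b+O(b^2).
\]
This is negative for small $b$ at any $s>0$. All ground states thus have $b>0$ and $s=2\sqrt{V_p}$, and (I) gives Eq.~\eqref{eq:crit} and Table~\ref{tab}.

\emph{Size of the gap.}---As $b\to\infty$, the ratios $\epsilon_j(q)/b$ converge to the ordered harmonic levels $2r+1\mp s$, $r=0,1,\ldots$, of the wells at $x=0$ and $x=\pi$~\cite{simon}. The convergence is uniform in $q$, by Dirichlet-Neumann bracketing at $x=\pi/2$. For $s=2$ these levels are $-1,1,3,3,5,5,\ldots$. In the example of the main text, $f=\lambda b^2-(M-6)b+o(b)$ and $\Delta_4=2b+o(b)$. For $\lambda\to0$ the minima lie at $b\simeq(M-6)/2\lambda$, which gives the stated gap.

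\section{Derivation of the critical behavior}

Let $m\in S_n$, $\delta=s-m$ and $y=q-n/2$, and keep $b$ in a compact subset of $(0,\infty)$. Near $\delta=y=0$ the levels $\epsilon_n$ and $\epsilon_{n+1}$ are isolated from all others, since a second-order equation has at most two independent solutions. Their spectral projector is then analytic~\cite{kato}, and
\[
\mathcal E_n=\text{analytic}-\sqrt D,\qquad D=\tfrac14(\epsilon_{n+1}-\epsilon_n)^2,
\]
with $D$ analytic in $(y,b,\delta)$. Time reversal makes $D$ even in $y$, and $D=\gamma^2/4$ at $y=0$. By Eq.~\eqref{eq:simple},
\[
D=\delta^2g^2(b,\delta)+y^2v^2(y,b,\delta),
\]
where $g^2$ and $v^2$ are analytic and $g^2>0$.

To find $v$ at $\delta=y=0$, apply degenerate perturbation theory in $2y\hat p$ to the real normalized edge functions $\psi_{\rm e}$ and $\psi_{\rm o}$. This gives
\[
v=2\Big|\int_0^{2\pi}\psi_{\rm e}\psi_{\rm o}'\,dx\Big|=2\pi|\psi_{\rm e}\psi_{\rm o}'-\psi_{\rm e}'\psi_{\rm o}|>0,
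\]
because the Wronskian of two independent solutions is a nonzero constant. Thus $D$ is bounded above and below by positive multiples of $\delta^2+y^2$, for small $\delta$ and $|y|\le y_0$.

It follows that $(\delta^2X_1+y^2X_2)/\sqrt D$ has a bounded $\delta$ derivative for any analytic $X_1$ and $X_2$. Both $\partial_b\sqrt D$ and $\partial_s\sqrt D-\delta g^2/\sqrt D$ have this form. The remaining term integrates to
\[
\int_{-y_0}^{y_0}\frac{\delta\,g^2\,dy}{\sqrt{\delta^2g^2+y^2v^2}}=\frac{2g^2}{v}\bigg|_{\delta=y=0}\delta\ln\frac1{|\delta|}+O(\delta).
\]
The rest of the Brillouin zone and the gapped tubes contribute analytically. Therefore
\begin{align}
\partial_bf(b,m+\delta)&=\partial_bf(b,m)+O(\delta),\label{eq:fb}\\
\partial_sf(b,m+\delta)&=\partial_sf(b,m)-\Gamma(b)\,\delta\ln(1/|\delta|)+O(\delta),\label{eq:fs}
\end{align}
where $\Gamma>0$ is the sum of $2g^2/v$ over the critical tubes. At $\delta=0$ we have $\sqrt D=|y|v$ and $\partial_s\sqrt D=|y|\partial_sv$, so $f(b,m)$ and $\partial_sf(b,m)$ are analytic in $b>0$.

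\emph{Continuity in (III).}---Write $f(b,m)=\lambda z+F(z)$ with $z=b^2$. The minimum over $z$ is concave in $\lambda$, and each minimizer is the slope of a supporting line. The minimizer is therefore unique except at the countably many kinks. It is degenerate only if $\lambda=-F'(z)$ at a zero of $F''$. Since $F$ is analytic for $z>0$, this also excludes only countably many $\lambda$.

For any other $\lambda$ there is a unique minimizer $b_c>0$, with $\partial_b^2f(b_c,m)>0$. The minimizers at $s=m+\delta$ are bounded and $f$ is continuous, so they tend to $b_c$ as $\delta\to0$. Equation~\eqref{eq:fb} then gives $b=b_c+O(\delta)$, and the gap is $\Delta_n=2|g(b_c,0)\,\delta|+O(\delta^2)$. This completes the proof of (III).

\emph{Output phase.}---By the Hellmann-Feynman theorem,
\[
\partial_bf=\frac{2b\,\omega}{L|U_0|}+\frac sb\,\partial_sf .
\]
At a minimum, therefore, $\omega=-L|U_0|\,s\,\partial_sf/2b^2$. Inserting Eq.~\eqref{eq:fs} and $b=b_c+O(\delta)$, and using $\omega=\kappa\cot\Delta\varphi$, gives Eq.~\eqref{eq:signal} with
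\[
C=\frac{L|U_0|\,m\,\Gamma(b_c)}{2b_c^2}.
\]

\emph{Static lattice.}---Adding $V_0\cos^2x$ changes the parameters to $b^2=|U_0||\alpha|^2-V_0$ and $s=2|\eta\,\mathrm{Re}\,\alpha|/b$, and shifts $f$ by a constant. For $V_0\neq0$ we have $\partial s/\partial|\alpha|\ne0$, so $\delta$ can replace $|\alpha|$ as the variable near a touching point. By Eq.~\eqref{eq:fs} the energy is then an affine function of $\delta$, minus $\frac12\Gamma\delta^2\ln(1/|\delta|)$, plus $O(\delta^2)$. It has no local minimum at $\delta=0$.

\section{Derivation of the fluctuation bound and the number of edge states}

Both arguments in this section hold for either detuning.

\emph{Quantum fluctuations.}---We use the coherent-state method of Ref.~\cite{lieb}. Let $\hat H(\alpha)$ be Eq.~\eqref{eq:H} with $\hat a$ replaced by $\alpha$, so that $E_L(\alpha)$ is its lowest eigenvalue. Let $\hat\omega=U_0\sum_i\cos^2x_i-\Delta_c\le\omega_{\max}$. Antinormal ordering gives the identity
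\[
\hat H=\int\frac{d^2\alpha}{\pi}\,|\alpha\rangle\langle\alpha|\otimes\hat H(\alpha)-\hat\omega .
\]
In each tube, the number of atoms above the lowest $n_t$ bands equals the number of holes in them. Hence
\[
\hat H(\alpha)\ge E_L(\alpha)+\sum_t\Delta_{n_t}(\alpha)\hat N_t^{\rm ex}(\alpha).
\]
Product trial states show that the exact ground state $\Psi$ has $\langle\hat H\rangle\le\min E_L$. Taking the expectation value of the identity in $\Psi$, with $Q(\alpha)=\|\langle\alpha|\Psi\rangle\|^2/\pi$, gives Eq.~\eqref{eq:quantum}.

As a function of $\alpha/\sqrt L$, the Riemann sum $E_L/L$ converges uniformly on compact sets, and it grows quadratically at infinity uniformly in $L$. Outside a fixed neighborhood of the limiting minima, $E_L-\min E_L$ is thus at least a positive constant times $L$ for large $L$. Markov's inequality gives the stated probability.

\emph{Edge states.}---Let the lattice occupy $x>0$ and the wall $x<0$. For $\epsilon$ inside gap $n$, let $\psi$ be the lattice solution decaying at $+\infty$, and put $R(\epsilon)=\psi'(0)/\psi(0)$. Neither $\psi(0)$ nor $\psi'(0)$ vanishes, since reflection would otherwise give a bound state of the infinite lattice. The Wronskian identity gives
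\[
\frac{dR}{d\epsilon}=\frac1{\psi(0)^2}\int_0^\infty\psi^2dx>0 .
\]
At each end of the gap, $\psi$ tends to the band-edge function. So $R$ rises from $0$ to $+\infty$ if the lower edge is even ($\gamma<0$), and from $-\infty$ to $0$ if it is odd ($\gamma>0$).

The solution decaying into the wall has a finite, positive logarithmic derivative at $x=0$, because the wall lies above the gap. By the same identity it decreases with $\epsilon$. The two logarithmic derivatives therefore match exactly once if $\gamma<0$ and never if $\gamma>0$. Since $\sgn\gamma=\sgn P_n$, this is the count given in the main text.

\end{document}
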